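\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sphere}{\mathbb S^3}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\hcfourone}{\mathbf{h4}_1}
\newcommand{\band}{\mathcal M}
\numberwithin{equation}{section}

\title[M\"obius bands and tangle replacement]
{M\"obius bands and handlebody-knots obtained by tangle replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellettini, Paolini, Paolini and Wang classified the handlebody-knots that
arise from the four-crossing prime handcuff graph when a vertex is replaced by
an atoroidal tangle. We give a short, self-contained proof of their theorem.
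The boundaries of the M\"obius bands in the exterior carry a symmetric linking
form, and this form takes the place of the JSJ decomposition, of the
classification of essential annuli, and of the earlier results on the
handlebody-knots $\mathbf 5_2$ and $\mathbf 6_{13}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{handlebody-knot} is a handlebody $V$ embedded in the oriented
$3$-sphere $\sphere$. Two of them are \emph{equivalent} when an
orientation-preserving homeomorphism of $\sphere$ carries one to the other, and
$V$ is \emph{amphichiral} when it is equivalent to its mirror image
$\overline V$. Handlebody-knots are usually presented by thickening spatial
graphs. Since thickening loses information, one may ask the following.

\begin{question}\label{ques}
If a spatial graph is modified inside a ball, does the resulting
handlebody-knot remember the modification?
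\end{question}

Bellettini--Paolini--Paolini--Wang \cite{BPPW} studied this question for a ball
around a vertex of a handcuff graph. For the Hopf handcuff graph the answer is
no. For the next prime graph in Moriuchi's table \cite{Mor}, denoted by
$\hcfourone$, they showed that the answer is yes. Our purpose is to give a
simpler proof of this result. We begin by describing the objects involved.

Given a M\"obius band $M'\subset\sphere$ with core $c'$, orient $\partial M'$
and $c'$ in the same direction and set $t(M'):=\lk(\partial M',c')$. This
integer is odd and changes sign under reflection. If the core is unknotted, it
counts the half twists and determines the band. Fix a M\"obius band $\band$
with unknotted core and $t(\band)=-1$. Let $A$ be a collar of
$K_2:=\partial\band$, let $K_1$ be the other component of $\partial A$, and let
$e$ be a spanning arc of $A$. Then $\hcfourone$ is the graph
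\[
\Gamma:=K_1\cup e\cup K_2,
\]
that is, the $(2,-4)$-torus link with its tunnel. Take a small ball $B$ around
the vertex $e\cap K_2$. Its boundary meets $e$ at a point $x$ and $K_2$ at two
points $y,z$.

A \emph{$\tau$-tangle} is a tripod $\alpha=e_x\cup e_y\cup e_z$ properly
embedded in $B$, with ends $x,y,z$. It is \emph{trivial} if it lies in a proper
disk, and \emph{atoroidal} if its exterior in $B$ has no incompressible torus.
Two $\tau$-tangles are \emph{$x$-equivalent} if one is carried to the other by
an orientation-preserving homeomorphism of $B$ fixing $x$. Substituting
$\alpha$ for $\Gamma\cap B$ yields a graph $\Gamma_\alpha$, whose regular
neighborhood we denote by $V_\alpha$.

Removing a neighborhood of $e_x$ from $B$ leaves a ball $B_R$, in which
$e_y,e_z$ form a $2$-string tangle. If that tangle is rational, $\alpha$ is
called \emph{rational} \cite{OW}. Give the meridian of $e_x$, a circle on
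$\partial B_R$, the slope $\frac10$. By Conway's classification \cite{Con}, the
slope $\frac pq$ of the $2$-string tangle, taken modulo $\Z$, then determines
$\alpha$ up to $x$-equivalence, and we call $\alpha$
\emph{$\frac pq$-rational}. The \emph{denominator} $q>0$ is odd, because each
string has one end on either side of the meridian. The disk separating the
strings has geometric intersection number $2q$ with the meridian. Thus
denominator $1$ means that $\alpha$ is trivial, and denominator $3$ means that
it is $\pm\frac13$-rational.

For odd $n$, the strings of the $\frac1n$-rational tangle are the edges of a
twisted band, which gives the following description. There is a M\"obius band
$\Omega\subset B$ with unknotted core and $t(\Omega)=n$, such that
\begin{equation}\label{eq:Omega}
\begin{gathered}
\Omega\cap\partial B\text{ is an arc of $\partial\Omega$ from $y$ through $x$
to $z$,}\\
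e_y\cup e_z\text{ is the rest of $\partial\Omega$, and $e_x$ is a spanning arc
of $\Omega$.}
\end{gathered}
\end{equation}
Our signs are those of \cite{BPPW}, where the bands called $M$ and $M_n$ below
have $-1$ and $n-4$ half twists.

\begin{theorem}[{\cite[Theorem 1.3]{BPPW}}]\label{teo:main}
Let $\alpha,\beta$ be non-trivial atoroidal $\tau$-tangles.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $V_\alpha$ is equivalent to $V_\beta$ if and only if $\alpha$ and $\beta$
are $x$-equivalent.
\item $V_\alpha$ is equivalent to $\overline{V_\beta}$ if and only if $\alpha$
and $\beta$ are both $\frac15$-rational.
\end{enumerate}
\end{theorem}

The trivial tangle must be left out, as it tacitly is in \cite{BPPW}: it gives
the trivial handlebody-knot, which is amphichiral. Lemma \ref{lm:irreducible}
distinguishes it from all the others.

The proof in \cite{BPPW} determines the essential annuli in the exterior of
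$V_\alpha$. For this it uses the classification of rectangles by Ozawa--Wang
\cite{OW} and the structure of JSJ decompositions of genus two handlebody-knot
exteriors; see Koda--Ozawa--Wang \cite{KOW}. It then shows that an auxiliary
twice-punctured disk is unique. The $\pm\frac13$-rational tangles escape this
argument, as their handlebody-knots have infinitely many essential annuli.
These two are $\mathbf 5_2$ and $\mathbf 6_{13}$ in the table \cite{IKMS}, and
for them \cite{BPPW} appeals to Lee--Lee \cite{LL}.

We use none of these results, and we do not classify annuli or M\"obius bands.
The new observation is that the boundaries of any two M\"obius bands in the
exterior have algebraic intersection number zero. They therefore generate a
lattice of rank at most two with a symmetric linking form. For the
$\frac1n$-rational tangle the form is $nb^2-s^2$. Its determinant recovers $n$,
and for $n=\pm3$ chirality comes down to the fact that $-1$ is not a square
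modulo $3$. In particular, we reprove that $\mathbf 5_2$ and $\mathbf 6_{13}$
are chiral and inequivalent up to mirror image. The same form corrects one
entry in the list of symmetry groups in \cite{BPPW} (Remark
\ref{rk:symmetry}); we do not otherwise treat those groups.

Several ingredients are borrowed. The bands $M$ and $M_n$, and the plan of
following $M$ under a homeomorphism, come from \cite{BPPW}. Lemmas
\ref{lm:irreducible} and \ref{lm:rectangle} are special cases of results in
\cite{OW}, for which we give direct proofs. The first step of Lemma
\ref{lm:spine} is a case of \cite[Lemma 2.1]{FK}, and Lemma \ref{lm:sphere} is
an innermost disk argument of the kind used for prime decompositions; see
Motohashi \cite{Mot}. For the $\frac1n$-rational tangle, our form agrees with
the Gordon--Litherland form \cite{GL} of a punctured Klein bottle containing
$\Gamma_\alpha$.

\subsection*{Conventions}
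Everything is piecewise linear. We write $N(X)$ for a regular neighborhood of
$X$ and $E(X)$ for its exterior. Surfaces in exteriors are properly embedded.
We use the following standard fact.
\begin{itemize}
\item[$(*)$] In an irreducible, $\partial$-irreducible $3$-manifold, take two
$\pi_1$-injective, $\partial$-incompressible surfaces whose boundaries meet
minimally. After an isotopy fixing the boundaries, every arc and circle of
intersection is essential in both.
\end{itemize}
Indeed, innermost disks remove the inessential circles. An outermost
inessential arc in one surface would be inessential in the other as well, and
would produce a bigon between the boundaries.

\section{Tangle replacement on $\hcfourone$}

Fix a non-trivial atoroidal $\tau$-tangle $\alpha$, and put $V:=V_\alpha$ and
$E:=E(V)$. We keep the names $K_1,K_2$ for the loops of $\Gamma_\alpha$ and
orient them in the same direction along $A$, so that $\lk(K_1,K_2)=-2$.

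The pair of pants $\Sigma:=E\cap\partial B$ cuts $E$ into $Y:=E\cap B$ and a
piece $H$, which is a copy of $E(\Gamma)$. Cutting $H$ along the disk $A\cap H$
leaves the exterior of the unknotted annulus $A$, so $H$ is a handlebody. The
components of $\partial\Sigma$ are named $x,y,z$, after the points they
encircle. They cut $\partial V$ into three pieces: a pair of pants
$F\subset\partial Y$, a once-punctured torus $T$ around $K_1$ with boundary
$x$, and an annulus $C$ with boundary $y\cup z$. Finally,
$M:=(\band-A)\cap E$ is a M\"obius band in $H$ with $t(M)=-1$, and
$\partial M\subset T$ is a longitude of $K_1$.

An \emph{$xy$-arc} is an essential arc in $\Sigma$ or $F$ with ends on $x$ and
$y$, and similarly for the other pairs of letters. An $xx$-arc separates $y$
from $z$. When closed up along $x$, it has linking number $\pm1$ with $K_2$.

\subsection{The exterior of $V_\alpha$}

\begin{lemma}\label{lm:disk}
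Let $\Delta\subset Y$ be a disk whose boundary is essential in $\partial Y$,
misses $z$, and meets $x$ in $k$ points. If $\Delta$ misses $y$, then $\alpha$
is rational with denominator at most $k/2$. If $\Delta$ meets $y$ once, then
$\alpha$ is rational with denominator at most $k$.
\end{lemma}

\begin{proof}
View $Y$ as the exterior of the two strings in $B_R$. In the first case
$\Delta$ is a disk in $B_R$ disjoint from the strings, and it separates them
because $\partial\Delta$ is essential. By atoroidality, each string is
unknotted on its side of $\Delta$. Hence the tangle is rational, with $2q\le k$.

In the second case, apply this to the frontier of $N(\Delta\cup y)$. That disk
misses $y\cup z$, meets $x$ in $2k$ points, and cuts a once-punctured torus off
$\partial Y$.
\end{proof}

\begin{lemma}\label{lm:irreducible}
The surface $\Sigma$ is incompressible and $\partial$-incompressible, and $E$
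is $\partial$-irreducible.
\end{lemma}

\begin{proof}
We claim that no essential curve $\gamma$ on $\partial Y$ or $\partial H$ that
meets $\partial\Sigma$ at most twice bounds a disk in $Y$ or $H$, respectively.
For $Y$, after permuting the names $x,y,z$, Lemma \ref{lm:disk} would make
$\alpha$ trivial.

For $H$, assume that $\gamma$ meets $\partial\Sigma$ minimally and bounds a
disk, so that $\lk(\gamma,K_1)=\lk(\gamma,K_2)=0$. Suppose $\gamma$ misses
$\partial\Sigma$. The linking numbers rule out $y$, $z$ and the non-separating
curves in $T$, so $\gamma$ is parallel to $x$. But then a sphere separates
$K_1$ from $K_2$, which is impossible. Hence $\gamma$ consists of an essential
arc in $\Sigma$ and an essential arc in $C$ or $T$. If the second arc is in
$C$, then $\lk(\gamma,K_1)=\pm2$. If it is in $T$, then the first is an
$xx$-arc, and $\lk(\gamma,K_2)$ is odd, since loops in $T$ link $K_2$ an even
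number of times. This proves the claim.

The assertions about $\Sigma$ follow at once. Given a compressing disk of
$\partial E$, make its boundary meet $\partial\Sigma$ minimally and remove its
circles of intersection with $\Sigma$. Then the disk itself, or an outermost
subdisk, contradicts the claim.
\end{proof}

A \emph{rectangle} is a disk in $Y$ or $H$ whose boundary is made up of two
essential arcs in $\Sigma$ and two essential arcs in $F$, $T$ or $C$. Its
boundary is essential, since it forms no bigon with $\partial\Sigma$.

\begin{lemma}\label{lm:rectangle}
Let $R\subset Y$ be a rectangle, each of whose sides in $\Sigma$ has an end on
$x$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{itm:xx} These two sides are not both $xx$-arcs. If one of them is,
then $\alpha$ is $\pm\frac13$-rational.
\item\label{itm:xy} If neither is an $xx$-arc, then $\alpha$ is
$\frac1n$-rational for some odd $n$.
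\end{enumerate}
\end{lemma}

\begin{proof}
\ref{itm:xx} By Lemma \ref{lm:disk}, $\alpha$ is rational with denominator at
most $2$ in the first case and at most $3$ in the second. The denominator is
odd and is not $1$.

\ref{itm:xy} Exactly two corners of $R$ lie on $x$. If they were joined by a
side in $F$, that side would separate $y$ from $z$, and the other side in $F$
would be inessential. So they are opposite corners, and $\partial R$ crosses
$x$ twice in the same direction.

The other two corners are not both on $y$. Otherwise $\partial R$ would be a
simple closed curve on the boundary of the knot exterior $E(e_x\cup e_y)$,
bounding a disk and meeting the meridian algebraically twice. Likewise they are
not both on $z$. Thus the sides of $R$ in $F$ are an $xy$-arc and an $xz$-arc.

Extend these two sides over the disks $N(\alpha)\cap\partial B$ to an arc in
$\partial N(\alpha)$ running from the point $y$ through $x$ to $z$, and cone
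this arc to the vertex of $\alpha$. The cone and $R$ together form a M\"obius
band $\Omega$ satisfying \eqref{eq:Omega}. Cutting $Y$ along $R$ leaves the
exterior of the core of $\Omega$, so by atoroidality the core is unknotted.
Hence $\alpha$ is $\frac1n$-rational with $n=t(\Omega)$.
\end{proof}

\subsection{M\"obius bands}

Let $M'\subset E$ be any M\"obius band, with core $c'$. Since
$\lk(\partial M',c')$ is odd, $\partial M'$ is non-zero in $H_1(V;\Z_2)$ and
$c'$ is non-zero in $H_1(E)\cong\Z^2$. In particular, $M'$ is
$\pi_1$-injective. It is also $\partial$-incompressible: a
$\partial$-compression would give a disk whose boundary is homologous to
$\partial M'$ modulo $2$, hence essential, contrary to Lemma
\ref{lm:irreducible}. So $(*)$ applies to $M'$.

\begin{lemma}\label{lm:isotropic}
The boundaries of any two M\"obius bands in $E$ have algebraic intersection
number zero on $\partial V$.
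\end{lemma}

\begin{proof}
By $(*)$, we may assume that every arc of intersection spans both bands. The
oriented boundary of a M\"obius band runs in the same direction at the two ends
of a spanning arc. Near an arc of intersection, the two oriented boundaries
therefore look the same at both ends, whereas the outward normals of $E$ at
these ends are opposite. So the two ends contribute opposite signs.
\end{proof}

Let $\Lambda\subset H_1(\partial V)$ be the subgroup generated by the
boundaries of all M\"obius bands in $E$. For $\gamma,\gamma'\in\Lambda$, push
$\gamma$ into $V$ and $\gamma'$ into $E$, and set
\[
G(\gamma,\gamma'):=\tfrac12\lk(\gamma,\gamma').
\]
Exchanging the two push-offs changes the linking number by the intersection
number, so $G$ is symmetric by Lemma \ref{lm:isotropic}. As $\partial M'$ is
homologous to $2c'$ in $E$, we have
\begin{equation}\label{eq:G}
G(\partial M',\partial M')=t(M'),\qquad G(\partial M,\partial M')=\lk(K_1,c').
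\end{equation}
A homeomorphism $f\colon(\sphere,V_\beta)\to(\sphere,V_\alpha)$ identifies the
two lattices $\Lambda$ and multiplies $G$ by $\deg f=\pm1$.

Suppose now that $\alpha$ is $\frac1n$-rational. Choose $\Omega$ in
\eqref{eq:Omega} so that $\Omega\cap\partial B=A\cap\partial B$. The rectangles
$A\cap H$ and $\Omega\cap Y$ then fit together along $\Sigma$ to form a band
$M_n\subset E$ disjoint from $M$. It runs once along $A$, which has $-4$ half
twists, and once along $\Omega$, which has $n$. So $M_n$ is a M\"obius band
with $t(M_n)=n-4$.

\begin{lemma}\label{lm:form}
If $\alpha$ is $\frac1n$-rational, then $\partial M,\partial M_n$ form a basis
of $\Lambda$, in which $G$ has matrix
\[
\begin{pmatrix}-1&-2\\-2&n-4\end{pmatrix}.
\]
Thus $\det G=-n$, and $G(\gamma,\gamma)=nb^2-(a+2b)^2$ for
$\gamma=a\,\partial M+b\,\partial M_n$.
\end{lemma}

\begin{proof}
In $H_1(V)$ the two curves represent the basis $K_1$, $K_1+K_2$. Hence they
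generate a rank two direct summand of $H_1(\partial V)$. By Lemma
\ref{lm:isotropic}, $\Lambda$ has rank at most two, so it equals this summand.
Outside $B$ the core of $M_n$ is parallel to $K_2$, so its linking number with
$K_1$ is $-2$. Now use \eqref{eq:G}.
\end{proof}

\begin{lemma}\label{lm:bands}
Suppose $E$ contains a M\"obius band $M'$ whose boundary is not isotopic to
$\partial M$ in $\partial V$. Then $\alpha$ is $\frac1n$-rational for some odd
$n$. Moreover, either $n=\pm3$, or $t(M')=(n-4)b^2$ for some integer $b$.
\end{lemma}

\begin{proof}
Apply $(*)$ to $M'$ and $\Sigma$. A circle of intersection would be two-sided
in $M'$, hence homologous to $\pm2c'$ in $E$. It would also be parallel to $x$,
$y$ or $z$, hence zero or primitive in $H_1(E)$. As $c'\neq0$, there are no
such circles.

If $M'$ missed $\Sigma$, then $\partial M'$, being non-zero in $H_1(V)$, would
be a non-separating curve in $T$. By Lemma \ref{lm:isotropic} it would be
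isotopic to $\partial M$. Therefore $\Sigma$ cuts $M'$ into rectangles, lying
alternately in $Y$ and in $H$.

No rectangle in $H$ has two sides in $C$. Its sides in $\Sigma$ would be either
a $yy$-arc and a $zz$-arc, which cannot be disjoint, or two $yz$-arcs, in which
case its boundary would have linking number $\pm4$ with $K_1$. So each
rectangle in $H$ has a side in $T$, and each arc of $M'\cap\Sigma$ has an end
on $x$. Lemma \ref{lm:rectangle} now shows that $\alpha$ is $\frac1n$-rational,
with $n=\pm3$ if $M'\cap\Sigma$ contains an $xx$-arc.

Suppose it contains none. Then each rectangle in $H$ has exactly one side in
$C$. Write $\partial M'=a\,\partial M+b\,\partial M_n$ in $\Lambda$, so that
$\partial M'$ runs through $C$ algebraically $b$ times. Outside $B$, push $c'$
across the rectangles onto their sides in $C$. This shows that
$\lk(K_1,c')=b\lk(K_1,K_2)=-2b$. On the other hand, \eqref{eq:G} and Lemma
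\ref{lm:form} give $\lk(K_1,c')=-a-2b$. Hence $a=0$ and $t(M')=(n-4)b^2$.
\end{proof}

\subsection{The decomposing sphere}

Let $\beta$ be a second non-trivial atoroidal $\tau$-tangle. The notation
$M,\Sigma,x,y,z$ is used for both handlebody-knots. We show that the curve
$\partial M$ determines the spine, and that the spine determines the tangle.

\begin{lemma}\label{lm:spine}
Let $f\colon(\sphere,V_\beta)\to(\sphere,V_\alpha)$ be a homeomorphism with
$f(\partial M)$ isotopic to $\partial M$ in $\partial V$. Then $f$ can be
isotoped so that $f(\Gamma_\beta)=\Gamma_\alpha$ and $f(K_2)=K_2$.
\end{lemma}

\begin{proof}
We may assume that $f(\partial M)=\partial M$. Write $\Sigma',x',y',z'$ for the
images of $\Sigma,x,y,z$.

\smallskip\noindent
\textbf{Step 1: $y'$ is isotopic to $y$.}
Let $D,D'\subset V$ be disks bounded by $y,y'$. Both miss $\partial M$, and we
isotope $D'$ in $V-\partial M$ so that it meets $D$ minimally. Cutting $V$
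along $D$ gives a solid torus with two copies $D_\pm$ of $D$ on its boundary.
Since $\partial M$ is a longitude of this solid torus, any disk in it that
misses $\partial M$ has inessential boundary.

Suppose $D'$ meets $D$. An outermost subdisk of $D'$ then gives an arc of $y'$
with both ends on, say, $D_+$, and this arc and $D_+$ enclose a disk in the
boundary torus. By minimality, that disk contains $D_-$, and every arc of $y'$
leaving $D_-$ ends on $D_+$. Then $y'$ meets $D_+$ more often than $D_-$, which
is absurd. So $D'$ misses $D$, and $y'$ bounds a disk in the torus. As $y'$ is
non-separating in $\partial V$, this disk contains exactly one of $D_\pm$.

\smallskip\noindent
\textbf{Step 2: $x'$ is isotopic to $x$.}
By Step 1, we can arrange that $y',z'$ lie in the interior of $C$, and that
$x'$ misses $C$ and meets $x$ minimally. Apply $(*)$ to $\Sigma$ and $\Sigma'$.
All arcs of intersection have their ends on $x$ and on $x'$, so they are
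parallel in each surface. Suppose there is such an arc, and consider the piece
of $\Sigma'\cap Y$ adjacent to it. By Lemma \ref{lm:rectangle}\ref{itm:xx},
this piece is not a rectangle.

It is therefore an annulus. One boundary component is the union of an $xx$-arc
in $\Sigma$ and an $xx$-arc in $F$, and has even linking number with $K_2$. The
other is an essential circle in $\Sigma$ that misses an $xx$-arc, so it is
parallel to $y$ or $z$ and has linking number $\pm1$ with $K_2$. This is a
contradiction. Hence $x$ and $x'$ are disjoint, and disjoint essential
separating curves on a genus two surface are isotopic.

\smallskip
The disk bounded by $x$ cuts $V$ into two solid tori and determines the
handcuff spine up to isotopy. So we may assume that
$f(\Gamma_\beta)=\Gamma_\alpha$, and then $f(K_2)=K_2$ by Step 1.
\end{proof}

\begin{lemma}\label{lm:sphere}
If an orientation-preserving homeomorphism $f$ of $\sphere$ satisfies
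$f(\Gamma_\beta)=\Gamma_\alpha$ and $f(K_2)=K_2$, then $\alpha$ and $\beta$ are
$x$-equivalent.
\end{lemma}

\begin{proof}
Put $B':=f(B)$. Both $B$ and $B'$ miss $K_1$ and contain the vertex on $K_2$.
Make $\partial B\cap\partial B'$ minimal by an isotopy preserving
$\Gamma_\alpha$, and suppose it is non-empty. Some innermost disk
$\Delta'\subset\partial B'$ meets $\Gamma_\alpha$ at most once, and
$\partial\Delta'$ bounds a disk $\Delta\subset\partial B$ with the same
property.

The sphere $\Delta\cup\Delta'$ has both vertices on the same side. Indeed, if
it meets $K_2$, then it does so twice and misses the rest of the graph; if it
misses $K_2$, then it cannot separate $K_2$ from $K_1$. The ball $Q$ on its
other side thus meets $\Gamma_\alpha$ in at most one arc. Since each side of
$\partial B$ contains a vertex, $Q$ lies on one side of $\partial B$. The arc,
if present, is unknotted in $Q$, because $Y$ and $H$ are atoroidal. Pushing
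$\Delta$ across $Q$ reduces the intersection, a contradiction.

So the spheres are disjoint and the balls are nested. By symmetry, assume
$B\subset B'$. Put the trivial tangle back into $B$, so that $\Gamma_\alpha$
becomes $\Gamma$. Then $f^{-1}(\Gamma)=\Gamma_\gamma$ for the $\tau$-tangle
$\gamma:=f^{-1}(\Gamma\cap B')$. The exterior of $\gamma$ is homeomorphic to a
piece cut off from the handlebody $H$ by the incompressible surface
$f(\Sigma)$. Its fundamental group is thus free, and $\gamma$ is atoroidal.
Since $E(\Gamma_\gamma)\cong E(\Gamma)$ is a handlebody, Lemma
\ref{lm:irreducible} forces $\gamma$ to be trivial.

By the uniqueness of regular neighborhoods, the shell between $\partial B$ and
$\partial B'$ is then a product in which the graph is vertical. Shrinking $B'$
onto $B$ along this product turns $f|_B$ into an $x$-equivalence from $\beta$
to $\alpha$.
\end{proof}

\subsection{Proof of the main theorem}

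\begin{lemma}\label{lm:amphichiral}
If $\alpha$ is $\frac15$-rational, then $V_\alpha$ is amphichiral.
\end{lemma}

\begin{proof}
The graph $\Gamma_\alpha$ lies in the surface $(\band-B)\cup\Omega$. Removing
the interiors of $M$ and $M_5$ from this surface leaves a pair of pants, which
collapses to $\Gamma_\alpha$. It also collapses to
$\partial M\cup g\cup\partial M_5$, where $g\subset\band$ is a short arc
crossing $K_1$ away from $e$. So $V_\alpha$ is equivalent to a regular
neighborhood of the latter graph.

Prolong $g$ across the two bands to their cores, and consider the handcuff
graph formed by this arc and the cores. As $\Omega$ is unknotted, an isotopy in
$B$ takes the core of $M_5$ to the core of $A$. This is a $(2,-1)$-curve on the
boundary of a tube around the core of $\band$, and the arc is a radius of the
tube. Such a curve is a longitude of the complementary solid torus, so it can
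be pushed onto the core of that solid torus, dragging the arc along. We obtain
the Hopf handcuff graph
\[
\{z_1z_2=0\}\cup\{z_1,z_2\in\mathbb R_{\geq0}\}\subset\sphere\subset\mathbb C^2 .
\]
The bands run along its loops and contain the ends of its connecting arc. Up to
isotopy, they are therefore determined by the numbers $t(M)=-1$ and
$t(M_5)=1$. The map $(z_1,z_2)\mapsto(\bar z_2,z_1)$ reverses orientation,
preserves the graph and exchanges its loops. Hence it preserves the pair of
bands up to isotopy, and $V_\alpha$ is amphichiral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
The half turn of $\band$ about the line through $e$ preserves $\Gamma$ and $B$
and exchanges $y$ and $z$. On the marked sphere $\partial B$, an
$x$-equivalence is isotopic to this half turn or to the identity, so it extends
to an equivalence of the handlebody-knots. With Lemma \ref{lm:amphichiral},
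this gives the two ``if'' statements.

Conversely, let $f\colon(\sphere,V_\beta)\to(\sphere,V_\alpha)$ be a
homeomorphism. Put $M':=f(M)$, so that $t(M')=-\deg f$.

\smallskip\noindent
\textbf{Case 1: $\partial M'$ is isotopic to $\partial M$.}
By \eqref{eq:G}, $t(M')=t(M)=-1$, so $f$ preserves orientation. Lemmas
\ref{lm:spine} and \ref{lm:sphere} show that $\alpha$ and $\beta$ are
$x$-equivalent.

\smallskip\noindent
\textbf{Case 2: $\partial M'$ is not isotopic to $\partial M$.}
Apply Lemma \ref{lm:bands} to $f(M)$ and to $f^{-1}(M)$. It shows that $\alpha$
is $\frac1n$-rational and $\beta$ is $\frac1m$-rational for some odd $n,m$.
Changing the sign of a rank two form does not change its determinant, so $n=m$
by Lemma \ref{lm:form}. Thus $\alpha$ and $\beta$ are $x$-equivalent.

Finally, suppose $f$ reverses orientation, so that $t(M')=1$. If $n=\pm3$, then
Lemma \ref{lm:form} gives $1=nb^2-(a+2b)^2$, which is impossible modulo $3$.
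Hence $1=(n-4)b^2$ by Lemma \ref{lm:bands}, and $n=5$.
\end{proof}

\begin{remark}\label{rk:symmetry}
Let $\alpha$ be $\frac15$-rational. No orientation-reversing mapping class of
$(\sphere,V_\alpha)$ has order two. Such a class would send some non-zero
$\gamma\in\Lambda$ to $\pm\gamma$, giving $G(\gamma,\gamma)=-G(\gamma,\gamma)$,
whereas $5b^2=(a+2b)^2$ has no non-zero integer solution. The symmetry group of
order four in \cite[Theorem 1.5(ii)]{BPPW} should therefore read $\Z_4$ rather
than $\Z_2\times\Z_2$.
\end{remark}

\end{document}
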